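\documentclass[12pt]{article}
\usepackage[onehalfspacing]{setspace}
\usepackage{natbib}
\usepackage{amsmath,amssymb}

\newtheorem{prop}{Proposition}
\newtheorem{assume}{Assumption}
\newtheorem{example}{Example}
\newtheorem{lemma}{Lemma}[section]

\title{When Does Homophily Help a Rumor?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterize the effect of homophily in the debunking model of Merlino, Pin and Tabasso (2023). There is at most one equilibrium for all parameters if and only if the verification technology has a nonincreasing hazard rate. In that case, the truth to rumor ratio is always convex in homophily if and only if the marginal product of effort is log-convex, and it is always nonincreasing in homophily if and only if the technology is exponential. We also determine which smooth relations between homophily and the ratio can arise at all, and we solve the model without a lower bound on the strength of priors.
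\end{abstract}

\section{Introduction}

People who talk mostly to the like-minded rarely hear messages that challenge their views. This suggests that homophily protects false beliefs. However, people who know that their contacts think alike have less reason to trust agreement and more reason to take dissent seriously. If they can check what they hear, homophily also changes how much they check.

\cite{MPT}, henceforth MPT, model this trade-off. A true message and a rumor spread between two groups with opposite priors. Individuals can pay to verify the first message they hear, and they follow their prior if verification fails. MPT prove that an equilibrium exists when priors are strong enough. They show that homophily lowers the truth to rumor ratio when only opposing messages are verified. When both messages are verified, their condition for the sign of the effect involves the derivative of an equilibrium quantity, which they evaluate for a capped exponential technology.\footnote{See Propositions 3--5 and Examples 1--2 of MPT. We use the numbering of arXiv:2010.01018.} This leaves open which technologies give a unique equilibrium, and for which of them homophily always favors the rumor.

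This paper answers both questions with necessary and sufficient conditions on the technology alone. Let $x(\alpha)$ be the probability that effort $\alpha$ reveals the truth. For smooth $x$, the following equivalences hold, where each property on the left is required for all costs, priors and degrees of homophily.
\begin{center}\small
\begin{tabular}{lcl}
At most one equilibrium & $\Longleftrightarrow$ & $\log(1-x)$ is convex,\\
\quad and the ratio is convex in homophily & $\Longleftrightarrow$ & $\log x'$ is convex,\\
\quad and the ratio is nonincreasing in homophily & $\Longleftrightarrow$ & $\log x'$ is affine.
\end{tabular}
\end{center}
The formal statements also allow for kinks and caps. By the last line, once uniqueness is guaranteed, the prediction that echo chambers never hurt the rumor is correct for exponential technologies and for no others. This remains so if we only consider networks in which most meetings are within groups.

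Two further results complete the picture. First, we find all smooth curves relating homophily to the ratio that some technology generates with both messages verified. Apart from bounds on its level, the model only limits how fast the ratio can fall. Second, we remove the assumption that priors are strong. Unless verification is very costly, this assumption fails for every prior once homophily is high enough. The only equilibria left are then those in which individuals believe what they hear.

Our analysis belongs to the literature on rumors among Bayesian agents, which includes \cite{banerjee} and \cite{bloch}. The closest successor to MPT is \cite{MT}. There, a planner sets verification rates and unverified opposing messages may be ignored, so verification does not respond to the informativeness of a message. \cite{AOS} study the role of homophily when sharing is strategic, and \cite{AJ} find countervailing effects of homophily when agents learn from their friends' experiments.

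The model and its steady state for given verification rates are due to MPT. Our proofs use the convexity of perspective functions \citep[Section 3.2.6]{BV} and the comparison of lowest equilibria \citep{MR}. The converse on convexity balances the curvatures of two additive terms, an idea of \cite{DK}. The converse on monotonicity rules out positive solutions of an inequality with shifted arguments, in the spirit of \cite{GL}.

Section \ref{model} describes the model and Section \ref{main} contains the main results. Section \ref{policy} draws policy implications, Section \ref{weak} treats arbitrary priors, and Section \ref{concl} concludes. Proofs and computations are collected in the Appendix.

\section{The Model}\label{model}

We recall the model of MPT, starting with diffusion and turning then to individual choices.

\bigskip
\noindent\textbf{Diffusion Process.} The state is $\Phi\in\{0,1\}$. We label the true state $0$ and call message $m=1$ the rumor. A continuum of individuals is split equally into types $b\in\{0,1\}$. Type $b$ is biased towards state $b$, to which she assigns prior probability $y\in(1/2,1)$. Each individual has $k$ meetings per unit of time. A share $\beta\in(0,1)$ of them, the degree of homophily, is with her own type. Types are unobserved.

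Informed individuals transmit their opinion at rate $\nu$ per meeting and are replaced by uninformed ones at rate $\delta$. An uninformed individual forms a permanent opinion upon hearing her first message. We assume $\nu k>\delta$. In the positive steady state, a share $\iota=1-\delta/(\nu k)$ of each type is informed, whatever the verification rates (MPT, Proposition 1).

\bigskip
\noindent\textbf{Information Prevalence.} A confirming message ($m=b$) is successfully verified with probability $\ell$, and an opposing one with probability $h$. Success reveals $\Phi$. After a failure, the individual adopts opinion $b$. Hence only type $1$ can believe the rumor. Let $r$ be the share of informed individuals of type $1$ who do. Type $1$ first hears the rumor with probability $\beta r$, so in steady state
\begin{equation}\label{ss}
1-r=\beta r\,\ell+(1-\beta r)\,h .
\end{equation}
The truth to rumor ratio is $R=(2-r)/r$.

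\bigskip
\noindent\textbf{Utility and Verification.} A correct opinion is worth $1$ and a wrong one $0$. Effort $\alpha\geq0$ costs $c\alpha$, with $c>0$, and succeeds with probability $x(\alpha)$. We maintain the assumption of MPT throughout.

\begin{assume}\label{A1}
The function $x$ is continuous and nondecreasing, with $x(0)=0$ and supremum $\bar x\in(0,1]$. It is strictly increasing and strictly concave as long as it is below $\bar x$.
\end{assume}

For $w>0$, let $g(w)$ be the value of $x$ at the unique maximizer of $x(\alpha)-w\alpha$. The function $g$ is continuous and nonincreasing, with $g(0+)=\bar x$ and $g(\infty)=0$. It is positive exactly on $(0,\bar d)$, where $\bar d=x'(0+)\in(0,\infty]$. An individual who believes her bias to be wrong with probability $\pi$ maximizes $\pi x(\alpha)-c\alpha$, so she verifies at rate $g(c/\pi)$.

She reasons that she is in the position of type $0$ if her bias is right, and in that of type $1$ otherwise. Writing $\theta=y/(1-y)$, Bayes' rule gives the following values of $c/\pi$ after a confirming and an opposing message, respectively:
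\begin{equation}\label{bayes}
L=c\left(1+\theta\,\frac{1-(1-\beta)r}{\beta r}\right),\qquad
H=c\left(1+\theta\,\frac{(1-\beta)r}{1-\beta r}\right).
\end{equation}

\bigskip
\noindent\textbf{Equilibrium.} An \emph{equilibrium} is a triple $(r,\ell,h)$ that satisfies \eqref{ss}, $\ell=g(L)$, $h=g(H)$ and $H\geq2c$. The last inequality is MPT's condition on the prior. It says that following one's bias is optimal even after an opposing message, and it implies $r>0$. We drop it in Section \ref{weak}.

\bigskip
\noindent\textbf{Three Classes of Technologies.} Our results involve the following properties.
\begin{itemize}
\item[(DH)] $(1-g(w))/w$ is nonincreasing on $(0,\infty)$.
\item[(CV)] $g$ is convex on $(0,\infty)$.
\item[(EX)] $\bar d<\infty$ and $g(w)=\bar x\,(1-w/\bar d)^+$, that is, $x(\alpha)=\bar x\,(1-e^{-\bar d\alpha/\bar x})$.
\end{itemize}
Clearly (EX) implies (CV). In turn, (CV) implies (DH), because $1-g$ is then concave and nonnegative.

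To interpret these properties, let $x$ be smooth with $x'>0>x''$. At $w=x'(\alpha)$ we have $(1-g)/w=(1-x)/x'$ and $g'=x'/x''$. Thus (DH) says that the hazard rate $x'/(1-x)$ is nonincreasing, and (CV) says that $x'$ is log-convex. The function $\alpha/(1+\alpha)$ and all mixtures of exponentials satisfy (CV). The capped exponential of MPT has $g(w)=\min\{\bar x,(1-w)^+\}$ with $\bar x<1$. It satisfies (DH) but not (CV).

\section{Main Analysis}\label{main}

We first reduce the equilibrium conditions to one equation. We then characterize uniqueness, and finally study homophily.

\subsection{Steady State}

Let $z=c/(1-y)$ and $a=c\theta=z-c$. We describe the steady state by the odds $s=(1-r)/r$ that an informed individual of type $1$ holds the truth, so that $R=1+2s$. Then \eqref{bayes} becomes
\begin{equation}\label{LH}
L=z+\frac{as}{\beta},\qquad H=z-\frac{as}{1+s-\beta}.
\end{equation}
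Define $B=\beta/(1-\beta)$, $\bar s=(\theta-1)(1-\beta)$ and
\[
F(s,\beta)=\beta\,g(L)+(1+s-\beta)\,g(H).
\]

\begin{prop}\label{p:red}
Equilibria correspond one to one to the solutions $s\in[0,\bar s]$ of $F(s,\beta)=s$. An equilibrium exists if
\begin{equation}\label{exist}
1+B\,g\!\left(z+\frac{a(\theta-1)}{B}\right)\leq\theta\,\bigl(1-g(2c)\bigr).
\end{equation}
If an equilibrium exists at some $\beta$, one exists at every lower $\beta$.
\end{prop}

Condition \eqref{exist} involves only primitives. It is easier to satisfy when the prior is stronger, verification is costlier, or homophily is lower.

\subsection{Uniqueness}

When others verify more, messages become more reliable. A confirming message is then more reassuring, but an opposing one casts more doubt on the bias and is verified more. The second force can sustain several equilibria.

\begin{prop}\label{p:uni}
There is at most one equilibrium for every $(c,y,\beta)$ if and only if (DH) holds. Under (DH), an equilibrium exists if and only if \eqref{exist} holds.
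\end{prop}

So (DH) is exactly what makes $R$ a function of the parameters. Under (DH), condition \eqref{exist} is also the exact form of the threshold on priors in Proposition 3 of MPT. Statements about $R$ as a function of $\beta$ refer from now on to the interval on which an equilibrium exists.

\subsection{Truth to Rumor Ratio}

We begin with the marginal effect of homophily.

\begin{prop}\label{p:loc}
Let (DH) hold. At an equilibrium with $0<s<\bar s$ such that $g$ is differentiable at $L$ and $H$,
\begin{equation}\label{deriv}
\frac{dR}{d\beta}=\frac{2}{\Delta}\Bigl[(L-z)\,|g'(L)|+(z-H)\,|g'(H)|-(h-\ell)\Bigr],
\end{equation}
where $\Delta=1-h+a|g'(L)|-(H-c)|g'(H)|>0$.
\end{prop}

The term $h-\ell$ is the echo chamber effect identified by MPT, and the other two terms are the response of verification. No derivative of an equilibrium quantity appears on the right. Our main result describes how these terms compare over the whole parameter space.

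\begin{prop}\label{p:main}
Let (DH) hold.\\
i) $R$ is convex in $\beta$ for every $(c,y)$ if and only if (CV) holds.\\
ii) $R$ is nonincreasing in $\beta$ for every $(c,y)$ if and only if (EX) holds.\\
iii) There are always parameters at which $dR/d\beta<0$.\\
The equivalences in i) and ii) remain true if $\beta$ is restricted to $(1/2,1)$.
\end{prop}

Propositions \ref{p:uni} and \ref{p:main} together give the three equivalences of the Introduction, for every technology satisfying Assumption \ref{A1}.

The intuition comes from Bayes' rule. For an individual with the wrong bias, the values $L$ and $H$ average to $z$, whatever the degree of homophily. Her chance of being corrected is the corresponding average of $g(L)$ and $g(H)$. Homophily therefore matters only through the curvature of $g$. Under (CV), the ratio inherits the convexity of $g$, so it is monotone or U-shaped. Under (EX), the only curvature is the kink at $\bar d$, which stops mattering once confirming messages are verified. Any other curvature, of either sign, makes homophily beneficial for some costs and priors.

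\begin{example}\label{ex}\normalfont
Let $x(\alpha)=\alpha/(1+\alpha)$, which satisfies (CV). When both messages are verified, homophily raises $R$ exactly if $2\beta>1+(1-y)s$. For $y=0.8$ and $c=20/209$, the ratio falls until $\beta=0.55$, where it equals $2$. It then rises until the equilibrium ceases to exist, at a value $\bar\beta\in(0.82,0.83)$.
\end{example}

We next ask what the model predicts when nothing beyond Assumption \ref{A1} is known about the technology.

\begin{prop}\label{p:any}
Fix $c$ and $y$.\\
i) For every technology, $(R-1)/(1-\beta)$ is nondecreasing in $\beta$ at the equilibrium with the lowest ratio.\\
ii) Let $R$ be a continuously differentiable function on $[\beta_1,\beta_2]$, where $0<\beta_1<\beta_2<1$. There is a technology such that, at every $\beta$ in this interval, the equilibrium is unique, has $\ell>0$ and has ratio $R(\beta)$, if and only if
\[
1<R(\beta)\leq1+2(\theta-1)(1-\beta)\quad\text{and}\quad R'(\beta)>-\frac{R(\beta)-1}{1-\beta}
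\]
throughout the interval.
\end{prop}

When only opposing messages are verified, $R-1$ is proportional to $1-\beta$. By part \textit{i)}, this is the fastest possible decline of the lowest equilibrium ratio. By part \textit{ii)}, the model imposes no other restriction on the shape of the curve. In particular, the ratio can turn any number of times.

\section{Discussion and Policy Implications}\label{policy}

\subsection{Temporary Campaigns}

MPT observe that a temporary campaign has no lasting effect if there is a unique stable equilibrium. Condition (DH) tells us when this can be relied upon. Keep the informed share at $\iota$, let failed verifiers follow their bias, and let verification respond to the current value of $r$. Then $s$ moves in the direction of $F(s,\beta)-s$.

Under (DH), the proof of Proposition \ref{p:uni} shows that this difference is positive below the equilibrium and negative above it. Every path that starts in $[0,\bar s]$ therefore converges to the equilibrium, if there is one. If (DH) fails, the same proof gives parameters at which $F-s$ is positive somewhere above an equilibrium. A campaign that lifts $s$ to that point is never undone by these dynamics.

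\subsection{Changing Homophily}

Under (CV), a platform that chooses $\beta$ from a closed interval on which the equilibrium exists maximizes $R$ at an endpoint. A small reduction in homophily can lower the ratio even though a large reduction would raise it. Without information on the technology, Proposition \ref{p:any} shows that the sign of the effect at one level of homophily does not determine its sign at any other level.

\section{Arbitrary Priors}\label{weak}

We now let an individual adopt either opinion after a failed verification, possibly at random. Let $r_b$ be the share of informed individuals of type $b$ who believe the rumor. Type $b$ first hears the rumor with probability $q_b=\beta r_b+(1-\beta)r_{1-b}$. We keep the symmetry behind \eqref{bayes}: both types use the same strategy, and an individual expects an opposing message with probability $q_0$ if her bias is right and $1-q_1$ if it is wrong.

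A \emph{generalized equilibrium} is a pair $(r_0,r_1)$ together with an optimal choice of efforts and opinions that reproduces it. Define
\[
q(D)=1-y+y(2\beta-1)D,\qquad
M(q)=q\,g\!\left(2c+\frac{c(\theta-1)}{q}\right)+(1-q)\,g(2c).
\]

\begin{prop}\label{p:all}
For every $(c,y,\beta)$, the generalized equilibria are the following.\\
i) The equilibria of Proposition \ref{p:red}.\\
ii) Credulous equilibria, in which nobody verifies and everybody adopts the message she hears. These always exist, and their ratios fill the interval $[\theta\max\{1,\bar d/c-1\},\infty]$.\\
iii) Mixed equilibria, in which individuals randomize after failing to verify an opposing message. There is one for each solution $D\in(0,1/(1+\bar s))$ of $M(q(D))=\bar sD$, and its ratio satisfies $2/(1+R)=2(1-y)+(2y-1)(2\beta-1)D$.\\
If $c<\bar d(1-y)$, all generalized equilibria are credulous for $\beta$ close enough to $1$. Under (CV), all generalized equilibria are credulous if and only if \eqref{exist} fails.
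\end{prop}

MPT describe credulous steady states informally for weak priors. Proposition \ref{p:all} shows that they exist for every prior, and that high homophily leaves no alternative when $c<\bar d(1-y)$. For $\beta\geq1/2$ they are the best equilibria for the truth: their ratio is at least $\theta$, while in \textit{i)} and \textit{iii)} it is at most $\theta$. In Example \ref{ex}, the ratio of the equilibrium at $\bar\beta$ is below $2.1$, whereas every generalized equilibrium beyond $\bar\beta$ has $R\geq37.8$. If $\bar d=\infty$, then for every cost and prior, high enough homophily leaves a single generalized equilibrium, and in it nobody believes the rumor.

\section{Conclusions}\label{concl}

In the model of MPT, the effect of homophily is governed by three nested properties of the verification technology. A nonincreasing hazard rate characterizes uniqueness. Given uniqueness, a log-convex marginal product characterizes convexity of the truth to rumor ratio, and the exponential form characterizes a uniformly nonpositive effect of homophily.

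Like MPT, we assume groups of equal size and beliefs that treat the two states symmetrically. We do not select among the generalized equilibria when several kinds coexist. Doing so would require a model of how the first messages are seeded in each state.

\appendix
\setcounter{equation}{0}
\renewcommand{\theequation}{A-\arabic{equation}}

\section{Proofs}

\noindent\textbf{Proof of Proposition \ref{p:red}.} Dividing \eqref{ss} by $r=1/(1+s)$ gives $F(s,\beta)=s$. Put $\tau=s/(1-\beta)$. By \eqref{LH}, $L=z+a\tau/B$ and $H=c+a/(1+\tau)$. So $H\geq2c$ is equivalent to $\tau\leq\theta-1$, that is, to $s\leq\bar s$. Define
\begin{align}
\Gamma(\tau,B)=\frac{F(s,\beta)-s}{1-\beta}&=B\,g(L)+(1+\tau)\,g(H)-\tau\label{G1}\\
&=1+B\,g(L)-a\,\frac{1-g(H)}{H-c}.\label{G2}
\end{align}
Since $\Gamma$ is continuous and $\Gamma(0,B)\geq0$, an equilibrium exists if and only if $\Gamma(\tau,B)\leq0$ for some $\tau\in[0,\theta-1]$. The least such $\tau$ is the lowest equilibrium. Condition \eqref{exist} says that $\Gamma(\theta-1,B)\leq0$. Finally, $B\,g(z+a\tau/B)$ is nondecreasing in $B$, and hence so is $\Gamma$. This gives the last claim. \hfill$\blacksquare$

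\bigskip
\noindent\textbf{Proof of Proposition \ref{p:uni}.} Let (DH) hold. Then $g<1$, since otherwise $g$ would equal $1$ from some point on. The product
\[
\frac{1-g(H)}{H}\cdot\frac{H}{H-c}
\]
is therefore strictly decreasing in $H>c$. As $\tau$ rises, $H$ falls and $L$ rises. By \eqref{G2}, $\Gamma$ is strictly decreasing in $\tau$. This proves uniqueness and the necessity of \eqref{exist}. It also shows that, if the equilibrium $s(\beta)$ exists,
\begin{equation}\label{sign}
F(s,\beta)-s\ \text{ has the sign of }\ s(\beta)-s .
\end{equation}

If (DH) fails, there are $H_1<H_2$ and $a>0$ with
\[
a\,\frac{1-g(H_1)}{H_1}<1<a\,\frac{1-g(H_2)}{H_2}.
\]
In particular, $H_2<a$. Take $c<H_1/2$ and $\theta=a/c>1$. Then $2c<H_1<H_2<z$, so $H_1$ and $H_2$ correspond to values $\theta-1>\tau_1>\tau_2>0$. If $c$ and $B$ are small, \eqref{G2} gives $\Gamma(\tau_2,B)<0<\Gamma(\tau_1,B)$. There is then one equilibrium in $[0,\tau_2)$ and another in $(\tau_2,\tau_1)$. \hfill$\blacksquare$

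\bigskip
Under (DH), we have $0\leq g(w)-g(w')\leq(1-g(w))(w'-w)/w$ for $w<w'$. Hence $g$ is locally Lipschitz, and
\begin{equation}\label{lip}
|g'(w)|\leq\frac{1-g(w)}{w}\ \text{ where $g'$ exists},\qquad g(w)\leq1-\frac{w}{\bar d}\ \text{ for } w<\bar d .
\end{equation}
We write $T_w(z)=g(w)+g'(w)(z-w)$ for the tangent to $g$ at $w$. The bracket in \eqref{deriv} equals $T_L(z)-T_H(z)$.

\bigskip
\noindent\textbf{Proof of Proposition \ref{p:loc}.} As $\Gamma$ is continuous and strictly decreasing in $\tau$, the equilibrium exists and is continuous near the given $\beta$. The function $F$ is differentiable at the equilibrium, with $F_\beta=T_L(z)-T_H(z)$ and $1-F_s=\Delta$. By \eqref{lip}, $\Delta\geq(1-h)c/H>0$. Expanding $F(s(\beta),\beta)=s(\beta)$ to first order gives $s'(\beta)=F_\beta/\Delta$. \hfill$\blacksquare$

\bigskip
To prove Proposition \ref{p:main}, we construct equilibria with prescribed values of $H$, $z$ and $L$. For $s>0$, put $U=1/(L-z)$ and $V=1/(z-H)$. By \eqref{LH},
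\begin{gather}
s=\frac{1}{a(U+V)-1},\qquad\beta=\frac{aU}{a(U+V)-1},\label{proj}\\
\frac{F(s,\beta)-s}{as}=U\,g(z+1/U)+V\,g(z-1/V)-\frac1a .\label{sep}
\end{gather}
Call a triple $0<H<z<L$ \emph{attained} if there is $a\in(z-H/2,\,z)$ with
\[
\frac{g(L)}{L-z}+\frac{g(H)}{z-H}=\frac1a .
\]
Given such a triple, set $c=z-a\in(0,H/2)$ and $y=a/z\in(1/2,1)$. As $aV>1$, \eqref{proj} defines $s>0$ and $\beta\in(0,1)$. By \eqref{sep} and $H>2c$, this is an equilibrium with $s<\bar s$. Its degree of homophily is given by
\begin{equation}\label{B}
B=\frac{(z-c)(z-H)}{(L-z)(H-c)} .
\end{equation}
In particular, a triple is attained, with $c=H/4$, whenever
\begin{equation}\label{phi}
(L-z)\,\phi_H(z)=g(L),\qquad\text{where }\ \phi_H(z)=\frac{1}{z-H/4}-\frac{g(H)}{z-H}.
\end{equation}
Below, ``close to $\bar d$'' means ``large'' if $\bar d=\infty$.

\begin{lemma}\label{l:att}
Let (DH) hold and fix $H\in(0,\bar d)$. There are $W\in(H,\bar d)$ and $C>0$ such that every $L<\bar d$ close enough to $\bar d$ belongs to an attained triple $(H,z,L)$ with $z>W$ and $L-z\leq Cz\,g(L)$. As $L\to\bar d$, we have $z\to\bar d$ and $\beta\to1$.
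\end{lemma}

\noindent\textbf{Proof.} We claim that $z\phi_H(z)$ has a positive limit as $z\to\bar d$. If $\bar d=\infty$, the limit is $1-g(H)$. Otherwise it has the sign of $\bar d(1-g(H))-H+Hg(H)/4$, which is positive by \eqref{lip}. Choose $W$ and $C$ with $z\phi_H(z)\geq1/C$ on $[W,\bar d)$. For $L$ close to $\bar d$, we have $(L-W)\phi_H(W)>g(L)>0$. So \eqref{phi} has a solution $z\in(W,L)$, and it satisfies $L-z\leq Cz\,g(L)$. Since $g(L)\to0$, we get $z\to\bar d$, and $B\to\infty$ by \eqref{B}. \hfill$\blacksquare$

\begin{lemma}\label{l:par}
a) If $g$ is not convex on an open interval, there are $w_0$ in that interval, $p\leq0$ and $\eta>0$ such that $g(w)\leq g(w_0)+p(w-w_0)-\eta(w-w_0)^2$ near $w_0$.\\
b) For all $\varepsilon>0$ and $W\in(0,\bar d)$, there are $L\in(W,\bar d)$, $p\leq0$ and $K\geq0$ such that $KL^2g(L)<\varepsilon$ and $g(w)\leq g(L)+p(w-L)+K(w-L)^2$ near $L$.
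\end{lemma}

\noindent\textbf{Proof.} In both parts, $p\leq0$ is automatic because $g$ is nonincreasing.

\textit{a)} On some subinterval $[w_1,w_2]$, $g$ exceeds its chord $\chi$ at some point. For small $\eta>0$, the function $g(w)-\chi(w)+\eta(w-w_1)(w-w_2)$ has an interior maximizer. Take it as $w_0$.

\textit{b)} If $g$ is not convex on $(W,\bar d)$, use \textit{a)} and $K=0$. Otherwise, $g$ has a second-order expansion at almost every point of that interval. For a point of differentiability $W'\in(W,\bar d)$, integration by parts gives
\[
\int_{W'}^{\bar d}w\,g''(w)\,dw\leq g(W')-W'g'(W')<\infty .
\]
On the other hand, $\int_{W'}^{\bar d}dw/(wg(w))=\infty$. If $\bar d=\infty$, this holds because $g\leq1$. If $\bar d<\infty$, it holds because convexity gives $g(w)=O(\bar d-w)$. Hence $L^2g(L)g''(L)<\varepsilon$ at some point $L$ with a second-order expansion. Take $K$ slightly above $g''(L)/2$. \hfill$\blacksquare$

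\begin{lemma}\label{l:shift}
Let $\omega>0$, $P=e^\omega-1$ and $Q=1-e^{-\omega}$. Let $f$ be nonnegative, bounded and continuous on $(-\infty,u_0+\omega]$, and suppose that
\begin{equation}\label{shift}
Pf(u+\omega)+Qf(u-\omega)\leq\int_{u-\omega}^{u+\omega}f\qquad\text{for all }u\leq u_0 .
\end{equation}
Then $f=0$.
\end{lemma}

\noindent\textbf{Proof.} Note that $Q<\omega$ and $P+Q=2\sinh\omega>2\omega$. Integrating \eqref{shift} over $[u_1,u_0]$, with $u_1<u_0-2\omega$, gives
\[
(P+Q-2\omega)\int_{u_1+\omega}^{u_0-\omega}f\leq8\omega^2\sup f .
\]
So $f$ is integrable. Its primitive $f_1(u)=\int_{-\infty}^uf$ is nonnegative, bounded, continuous and nondecreasing, and it satisfies \eqref{shift} by integration. Repeating the argument, $f_2(u)=\int_{-\infty}^uf_1$ is finite, nondecreasing and convex, and it satisfies \eqref{shift}. By convexity, $\int_{u-\omega}^{u+\omega}f_2\leq\omega\,[f_2(u+\omega)+f_2(u-\omega)]$. Therefore
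\[
(P-\omega)f_2(u+\omega)\leq(\omega-Q)f_2(u-\omega)\leq(\omega-Q)f_2(u+\omega).
\]
As $P-\omega>\omega-Q$, we obtain $f_2=0$, and so $f=0$. \hfill$\blacksquare$

\bigskip
\noindent\textbf{Proof of Proposition \ref{p:main}.} We prove sufficiency on the whole range of $\beta$, and necessity using only $\beta>1/2$.

\medskip
\noindent\textit{Part i), sufficiency.} If $g$ is convex, so is its perspective $(v,w)\mapsto v\,g(w/v)$ on $(0,\infty)^2$. Each of the two terms of $F$ is this function evaluated at an affine function of $(s,\beta)$. So $F$ is jointly convex, and $F\leq s$ on the segment joining any two equilibrium points $(s(\beta),\beta)$. By \eqref{sign}, $s(\cdot)$ lies weakly below that segment.

\medskip
\noindent\textit{Part i), necessity.} Suppose $g$ is not convex. Being continuous, nonincreasing and zero beyond $\bar d$, it is then not convex on $(0,\bar d)$. Lemma \ref{l:par}\textit{a)} gives a point $H<\bar d$, a slope $p_H$ and $\eta>0$. Take $W$ and $C$ from Lemma \ref{l:att}. Next take $L$ close to $\bar d$, a slope $p_L$ and $K$ from Lemma \ref{l:par}\textit{b)}, with $\varepsilon$ to be chosen below. We obtain an attained triple $(H,z,L)$ with $\beta>1/2$, and we fix the corresponding $c$ and $y$. Put
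\[
t_L=g(L)+p_L(z-L)\geq g(L)>0,\qquad t_H=g(H)+p_H(z-H).
\]
For $(U',V')$ near $(U,V)$, the two quadratic bounds give
\begin{align*}
U'g(z+1/U')&\leq Ug(L)+t_L(U'-U)+K\,\frac{(U'-U)^2}{U'U^2},\\
V'g(z-1/V')&\leq Vg(H)+t_H(V'-V)-\eta\,\frac{(V'-V)^2}{V'V^2}.
\end{align*}
Take $V'=V\pm\zeta$ and $U'=U\mp\zeta t_H/t_L$. The linear terms cancel. As $\zeta\to0$, the right side of \eqref{sep} at both points is therefore at most
\[
\zeta^2\left[K(L-z)^3\,t_H^2/t_L^2-\eta(z-H)^3+o(1)\right].
\]
Since $z>W$, we have $z-H\geq(1-H/W)z$ and $|t_H|\leq C'z$, where $C'=1/W+|p_H|$. Using $L-z\leq Cz\,g(L)$ and $z<L$, the first term in the bracket is at most $C^3C'^2z^3KL^2g(L)\leq C^3C'^2z^3\varepsilon$. Choose $\varepsilon<\eta(1-H/W)^3/(C^3C'^2)$, a bound that does not depend on $L$. Then the bracket is negative for small $\zeta$.

The map \eqref{proj} is linear-fractional, so it sends segments to segments. The equilibrium point thus lies strictly inside a segment whose endpoints have $F<s<\bar s$ and $\beta>1/2$. An equilibrium exists at the $\beta$ of each endpoint, and by \eqref{sign} it lies strictly below that endpoint. Hence $s(\cdot)$ is not convex on $(1/2,1)$.

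\medskip
\noindent\textit{Part ii), sufficiency.} Let (EX) hold. If $z\geq\bar d$, the equilibrium is $s=0$ for all $\beta$. If $z<\bar d$, the identity $\beta L+(1+s-\beta)H=(1+s)z$ gives
\[
F(s,\beta)=(1+s)\,g(z)+(\bar x/\bar d)\bigl(as-\beta(\bar d-z)\bigr)^+ .
\]
This is nonincreasing in $\beta$. By \eqref{sign}, so is $s(\beta)$.

\medskip
\noindent\textit{Part ii), necessity.} Suppose that $R$ is nonincreasing on $(1/2,1)$ for all $(c,y)$. By Proposition \ref{p:loc},
\begin{equation}\label{TT}
T_L(z)\leq T_H(z)
\end{equation}
for every attained triple with $B>1$ such that $g$ is differentiable at $H$ and $L$. We apply this to three families of triples. Since $g$ is locally Lipschitz, inequalities on $g'$ that hold almost everywhere can be integrated.

\smallskip
\noindent\textit{Step 1: $L$ close to $\bar d$.} Fix a point of differentiability $H<\bar d$. As $T_L(z)\geq0$, Lemma \ref{l:att} and \eqref{TT} give $|g'(H)|(z-H)\leq g(H)$ for $z$ arbitrarily close to $\bar d$. If $\bar d=\infty$, this forces $g$ to be constant, which is impossible. So $\bar d<\infty$ and
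\begin{equation}\label{step1}
|g'(H)|\leq\frac{g(H)}{\bar d-H}.
\end{equation}
Hence $g(w)/(\bar d-w)$ is nondecreasing, and $g(w)\geq\bar x(1-w/\bar d)$ on $(0,\bar d)$. If $\bar x=1$, \eqref{lip} gives the reverse inequality, and (EX) holds. From now on, let $\bar x<1$.

\smallskip
\noindent\textit{Step 2: $H$ close to $0$.} Let $\mu=\limsup_{H\to0}|g'(H)|$, taken over points of differentiability, and define
\[
\kappa(w)=\frac{\bar x-g(w)}{w}-\mu\qquad\text{on }(0,\bar d].
\]
It suffices to show that $\kappa=0$. By \eqref{step1}, $\mu\leq\bar x/\bar d$, so $\kappa(\bar d)\geq0$. As $\kappa(w)+\mu$ is the average of $|g'|$ over $(0,w)$, we also have $\limsup_{w\to0}\kappa(w)\leq0$. In terms of $\kappa$,
\begin{equation}\label{Tk}
T_w(z)=\bar x-\mu z-z\kappa(w)+w(w-z)\kappa'(w).
\end{equation}

Fix a point of differentiability $L<\bar d$, and let $H\to0$ along points with $|g'(H)|\to\mu$. The left side of \eqref{phi} converges to $(L-z)(1-\bar x)/z$. This limit is strictly decreasing in $z$ and equals $g(L)$ at one point $z_L\in(0,L)$. So \eqref{phi} has solutions $z\to z_L$, and $B\to\infty$ by \eqref{B}. In the limit, \eqref{TT} gives $T_L(z_L)\leq\bar x-\mu z_L$. By \eqref{Tk}, this reads
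\[
\kappa'(L)\leq\frac{1-\bar x}{L\,g(L)}\,\kappa(L).
\]
Integrating,
\begin{equation}\label{gron}
\kappa(w')\leq\kappa(w)\exp\left(\int_w^{w'}\frac{1-\bar x}{v\,g(v)}\,dv\right)\qquad\text{for }0<w<w'<\bar d .
\end{equation}
If $\kappa(w)<0$ for some $w$, then $\kappa(\bar d)\leq\kappa(w)<0$, a contradiction. So $\kappa\geq0$ and $\kappa(0+)=0$.

\smallskip
\noindent\textit{Step 3: $H$ and $L$ both close to $0$.} Consider the triples $(z/\xi,\,z,\,z\xi)$ with $\xi>1$. Such a triple is attained if and only if
\[
1<\frac{g(z\xi)+\xi\,g(z/\xi)}{\xi-1}<\frac{2\xi}{2\xi-1}.
\]
As $z\to0$, the middle term tends to $\bar x(\xi+1)/(\xi-1)$. Fix $\xi$ slightly below $(1+\bar x)/(1-\bar x)$, so that this limit lies strictly between the two bounds. Then the triple is attained for all small $z$, and \eqref{B} gives $B=(z-c)/(z-\xi c)>1$.

Put $f(u)=\kappa(e^u)$, $u=\log z$ and $\omega=\log\xi$. By \eqref{Tk}, inequality \eqref{TT} becomes
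\[
(e^\omega-1)f'(u+\omega)+(1-e^{-\omega})f'(u-\omega)\leq f(u+\omega)-f(u-\omega)
\]
for almost every $u$ below some $u_0$. Since $f(-\infty)=0$, integration yields \eqref{shift}. By Lemma \ref{l:shift}, $\kappa$ vanishes near $0$. By \eqref{gron} and $\kappa\geq0$, it vanishes on $(0,\bar d]$. So $g(w)=\bar x-\mu w$ there, which is (EX).

\medskip
\noindent\textit{Part iii).} Fix a point of differentiability $H<\bar d$ and let $h=g(H)\in(0,1)$. The function $\phi_H$ changes sign at $z_0=H(1-h/4)/(1-h)$. By \eqref{lip},
\[
T_H(z_0)\geq h-(1-h)(z_0-H)/H=h/4>0 .
\]
As $|g'|$ is integrable, there are points of differentiability $L\to\infty$ with $Lg'(L)\to0$. Along them, \eqref{phi} has solutions $z\to z_0$, and $T_L(z)\to0$. Eventually $T_L(z)<T_H(z)$, so $dR/d\beta<0$ by Proposition \ref{p:loc}. \hfill$\blacksquare$

\bigskip
\noindent\textbf{Proof of Proposition \ref{p:any}.} We have $(R-1)/(1-\beta)=2\tau$. The lowest equilibrium is the least $\tau$ with $\Gamma(\tau,B)\leq0$, and $\Gamma$ is nondecreasing in $B$. This proves \textit{i)}.

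For \textit{ii)}, regard $\tau$ as a function of $B\in[B_1,B_2]$. The stated conditions say that $0<\tau\leq\theta-1$ and $d\tau/dB>0$.

\smallskip
\noindent\textit{Necessity.} The bounds on $\tau$ follow from $\ell>0$ and Proposition \ref{p:red}, and $\tau$ is nondecreasing by \textit{i)}. Suppose that $d\tau/dB=0$ at $B_0$. Near $B_0$, the ratio $\tau/B$ is then decreasing, so both $\ell$ and $h$ are nondecreasing in $B$. By \eqref{G1}, $\tau=B\ell+(1+\tau)h$. Hence $\tau(B')-\tau(B)\geq(B'-B)\,\ell(B)$ for $B<B'$ near $B_0$. This gives $d\tau/dB\geq\ell(B_0)>0$ at $B_0$, a contradiction.

\smallskip
\noindent\textit{Sufficiency.} Let $\hat B:[\tau_1,\tau_2]\to[B_1,B_2]$ be the inverse of $\tau$, which is continuously differentiable. For small $\eta>0$, the function
\[
\hat h(\tau)=\frac{\tau-\eta\hat B(\tau)}{1+\tau}
\]
is increasing, with values in $(\eta,1)$. Set $g(c+a/(1+\tau))=\hat h(\tau)$ for $\tau\in[\tau_1,\tau_2]$, and extend $g$ continuously by constants to the rest of $(0,z]$. From $z$ on, let $g$ fall linearly to $\eta$ at $z+a\tau_1/B_2$, stay at $\eta$ until $z+a(\theta-1)/B_1$, and then fall linearly to $0$ and remain there. This $g$ is continuous and nonincreasing.

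Fix $B\in[B_1,B_2]$. On $[\tau_1,\tau_2]$, \eqref{G1} gives $\Gamma(\tau,B)=\eta\,(B-\hat B(\tau))$. On $[0,\tau_1]$ and on $[\tau_2,\theta-1]$, $g(H)$ is a constant below $1$, so $\Gamma$ is strictly decreasing in $\tau$. The only zero is thus the prescribed one, and it has $\ell=\eta>0$.

It remains to find a technology that generates $g$. Let $\bar x=\hat h(\tau_2)$ and $p(v)=\sup\{w:g(w)>v\}$ for $v\in[0,\bar x)$. The function $p$ is strictly decreasing and bounded away from $0$ and $\infty$. So $\alpha(v)=\int_0^v1/p$ is increasing and strictly convex on $[0,\bar x]$. Its inverse, extended by the constant $\bar x$, satisfies Assumption \ref{A1}. Since $p(v)>w$ exactly when $v<g(w)$, the maximizer of $v-w\alpha(v)$ is $g(w)$. \hfill$\blacksquare$

\bigskip
\noindent\textbf{Proof of Proposition \ref{p:all}.} An individual's prior probability of ending up wrong is $yr_0+(1-y)r_1$. She can make this probability $1-y$ at no cost, so $\theta r_0+r_1\leq1$. Hence $q_0+q_1=r_0+r_1\leq1$, and $q_0,q_1<1$. Both messages thus have positive probability, and a confirming one leaves a posterior of at least $y$ on the bias. She therefore keeps her bias after failing to verify a confirming message. Let $\sigma$ be the probability that she abandons it after failing to verify an opposing one. Then
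\begin{equation}\label{gen}
r_0=q_0(1-h)\sigma,\qquad r_1=q_1(1-\ell)+(1-q_1)(1-h)(1-\sigma).
\end{equation}
With $D=r_1-r_0$, we have
\begin{equation}\label{qr}
r_0=q_0-(1-\beta)D,\qquad r_1=q_1+(1-\beta)D,\qquad q_1-q_0=(2\beta-1)D .
\end{equation}
The case $\sigma=0$ is the model of Section \ref{model}, which gives \textit{i)}.

\smallskip
\noindent\textit{The case $\sigma=1$.} By \eqref{gen}, $r_b\leq q_b$ for both types. By \eqref{qr}, $r_b=q_b=r$ for a common value $r$. If $r>0$, \eqref{gen} gives $\ell=h=0$. If $r=0$, messages reveal the state, and again nobody verifies. An opposing message is false with posterior probability $\theta r/(\theta r+1-r)$, and a confirming one with a weakly smaller probability. Adopting messages without verification is optimal exactly when the former is at most $\min\{1/2,c/\bar d\}$. Since here $R=(1-r)/r$, this gives \textit{ii)}.

\smallskip
\noindent\textit{The case $0<\sigma<1$.} Indifference requires $\theta q_0+q_1=1$. By Bayes' rule, $h=g(2c)$ and $\ell=g(2c+c(\theta-1)/q_1)$. By \eqref{qr},
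\begin{equation}\label{mix}
q_1=q(D),\qquad r_0=(1-y)\bigl(1-(1+\bar s)D\bigr),\qquad\theta r_0+r_1=1-\bar sD .
\end{equation}
On the other hand, \eqref{gen} gives $\theta r_0+r_1=1-M(q_1)$. So $M(q(D))=\bar sD$. Indifference excludes $r_0=r_1=0$, so $q_0>0$. Then $r_0<q_0$, which means $D>0$ and $r_1>q_1$. The latter requires $h<1$, so $r_0>0$ and $D<1/(1+\bar s)$.

Conversely, given such a solution $D$, define $r_0>0$ by \eqref{mix} and $r_1=r_0+D$. Then $\theta q_0+q_1=1$. With $h$ and $\ell$ as above,
\[
\theta r_0+r_1=q_1(1-\ell)+\theta q_0(1-h).
\]
As $r_1>q_1$, we get $0<r_0<q_0(1-h)$. So $\sigma=r_0/(q_0(1-h))$ lies in $(0,1)$, and \eqref{gen} holds. The formula for the ratio follows from $2/(1+R)=2r_0+D$. This gives \textit{iii)}.

\smallskip
\noindent\textit{High homophily.} If $c<\bar d(1-y)$, then $g(2c)\geq g(z)>0$. By \eqref{G1}, $\Gamma\to\infty$ uniformly on $[0,\theta-1]$ as $\beta\to1$, which rules out \textit{i)}. The function $M$ is continuous and positive on $[1-y,1]$, since $M(1)=g(z)$. This interval contains $q(D)$ when $\beta\geq1/2$, while $\bar sD\to0$ as $\beta\to1$. This rules out \textit{iii)}.

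\smallskip
\noindent\textit{The case of (CV).} By Proposition \ref{p:uni}, it suffices to show that a mixed equilibrium implies \eqref{exist}. We claim that $M(q(D))/D$ is nonincreasing in $D$. If $\beta<1/2$, this holds because $q(D)/D$, $(1-q(D))/D$ and $\ell$ are all nonnegative and nonincreasing. If $\beta\geq1/2$, put $v=c(\theta-1)/q$ and write
\[
M(q)=g(2c)+c(\theta-1)\,\frac{g(2c+v)-g(2c)}{v}.
\]
By convexity, $M$ is nonincreasing in $q$. As $q(D)$ is nondecreasing, the claim follows. At $D^*=1/(1+\bar s)$, we have $q(D^*)=\beta D^*$ and $M(q(D^*))=D^*F(\bar s,\beta)$. A mixed equilibrium therefore implies $F(\bar s,\beta)\leq\bar s$, which is \eqref{exist}. \hfill$\blacksquare$

\section{Computations for the Example}

For $x(\alpha)=\alpha/(1+\alpha)$, we have $\bar d=1$ and $g(w)=(1-\sqrt w)^+$. If $L<1$,
\[
T_L(z)-T_H(z)=\frac{\sqrt L-\sqrt H}{2}\left(\frac{z}{\sqrt{LH}}-1\right).
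\]
By \eqref{LH} and $a=yz$, this has the sign of $2\beta-1-(1-y)s$.

Let $y=0.8$ and $c=20/209$. At $(s,\beta)=(0.5,0.55)$ we find $L=100/121$, $H=100/361$, $\ell=1/11$ and $h=9/19$. So $F=0.05+0.45=s$, and $dR/d\beta=0$. By convexity this is the minimum of $R$, and the sign formula shows that it is strict. Condition \eqref{exist} reads $1+B\,g(z+3a/B)\leq4\sqrt{2c}\approx1.750$. Its left side is about $1.662$ at $\beta=0.82$ and about $1.758$ at $\beta=0.83$. Hence $\bar\beta\in(0.82,0.83)$ and $R(\bar\beta)=1+6(1-\bar\beta)<2.1$. Finally, $\theta(\bar d/c-1)=37.8$. \hfill$\blacksquare$

\end{document}
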